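# A sharp criterion for noise-induced random attractors of stochastic porous media equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The porous medium equation on a bounded domain with linear multiplicative noise $f(\xi)X\circ dz$ is known to have a random attractor. Without noise this attractor is $\{0\}$. We decide when the noise makes it larger. Let $z$ be an $N$-dimensional fractional Brownian motion with any Hurst parameter, and let $\tau$ be the first time at which $\max_\xi f(\xi)\cdot z_t$ exceeds $1$. If $f$ has no zero, the attractor is trivial if and only if $\mathbb E\tau=\infty$. Whenever $\mathbb E\tau<\infty$, the attractor contains a strictly positive random equilibrium that attracts every nonnegative, nonzero solution. An example shows that the assumption on zeros cannot be dropped from the equivalence.

## 1. Introduction

Let $\mathcal O\subseteq\mathbb R^d$ be a smooth, bounded, connected domain, $m>1$ and $f=(f_1,\dots,f_N)\in C^\infty(\bar{\mathcal O};\mathbb R^N)$. We consider

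$$dX_t=\Delta\big(|X_t|^{m-1}X_t\big)\,dt+\sum_{k=1}^Nf_kX_t\circ dz^{(k)}_t\tag{1.1}$$

with homogeneous Dirichlet boundary conditions. Building on [5], Gess [12] proved that (1.1) generates a random dynamical system (RDS) on $L^1(\mathcal O)$ with a random attractor $A$ that is compact in $C(\bar{\mathcal O})$. This covers fractional Brownian motion (fBm) with any Hurst parameter $H$. The theorem does not say whether $A$ can contain anything other than $0$.

To our knowledge, later work has left this question open. Pathwise well-posedness was extended to fast diffusions in [10], and attractors for nonlinear fractional noise were constructed in [18]. If a source $\lambda X\,dt$ with $\lambda>0$ is added, the attractor has infinite fractal dimension [13], as it does without noise. For Itô noise the invariant measure is unique [8], so in the linear case it is $\delta_0$. For constant $f$, equation (1.1) reduces to the deterministic one by rescaling and a time change [15].

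We answer the question for fBm with every $H\in(0,1)$. Set

$$S(x):=\max_{\xi\in\bar{\mathcal O}}f(\xi)\cdot x,\qquad\tau:=\inf\{t\ge0:S(z_t)>1\}.$$

If $f$ has no zero in $\bar{\mathcal O}$, we prove that

$$A=\{0\}\ \text{ almost surely}\quad\Longleftrightarrow\quad\mathbb E\tau=\infty .\tag{1.2}$$

The critical case is included. The criterion depends neither on $m$ nor on the intensity of the noise. For two Brownian motions it says that $A$ is nontrivial exactly when the spatial covariance $f(\xi)\cdot f(\xi')$ takes a negative value.

In population models with linear dispersal, heterogeneous fluctuations are known to produce growth [9]. Here the diffusion switches off at $X=0$, and the formal linearization has Lyapunov exponent zero. The threshold comes instead from the time that $z$ spends in a cone. For Brownian motion it is the threshold that appears in Burdzy's work on cone points [6].

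For fBm the survival exponent of a half-line was found by Molchan [16]. Sharp one-dimensional asymptotics are the subject of [19], which also uses convexity properties of conditioned Gaussian measures. General cones are raised as an open question in [3]. Our proof does not need the value of the exponent.

### 1.1. Survey of the proofs

*First part.* While $X$ is small, it is essentially multiplied by $e^{f\cdot(z_t-z_s)}$. It therefore decays as long as $z_t-z_s$ moves into the cone $\{S<0\}$. On the other hand, a suitable peak of $f(\xi_0)\cdot z$ at one point $\xi_0$ restores a fixed positive lower bound on all of $\mathcal O$. Both facts are proved pathwise with barriers.

*Second part.* We split fBm into independent dyadic scales. The main estimate shows that conditioning on survival in a cone shifts each scale by a bounded Cameron–Martin vector. If $\mathbb E\tau=\infty$, this estimate and a second moment argument give arbitrarily long periods of decay ending at time $0$. If $\mathbb E\tau<\infty$, it gives $\mathbb P(\tau\ge t)\le Ct^{-1-\varepsilon}$, and peaks are then frequent enough to carry positivity from time $-\infty$ to time $0$.

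The results are stated in Section 2. Section 3 contains the pathwise estimates and Section 4 the Gaussian ones. They are combined in Section 5.

## 2. Setup and main results

Let $z$ be a two-sided fBm in $\mathbb R^N$ with independent components. We realize it on the space $\Omega$ of continuous paths vanishing at $0$, with shifts $\theta_t\omega=\omega_{t+\cdot}-\omega_t$. The map $\theta_1$ is ergodic. We write

$$\gamma:=\frac1{m-1},\qquad\mathfrak d(\xi):=\operatorname{dist}(\xi,\partial\mathcal O).$$

Positive constants $c,C$ may change from line to line.

### 2.1. The RDS and its attractor

Solutions of (1.1) are defined through $Y=e^{-V}X$, where $V_r=f\cdot(z_r-z_{t_0})$ and $t_0$ is any reference time. The equation for $Y$ is

$$\partial_rY=\mathcal L_r(|Y|^{m-1}Y),\qquad\mathcal L_rv:=e^{-V_r}\Delta(e^{mV_r}v).\tag{2.1}$$

We use two known results.

1. [12, Theorems 2.30 and 2.31]. The solutions define a continuous, order-preserving RDS $\varphi$ on $L^1(\mathcal O)$. They are continuous in time in $L^1(\mathcal O)$, and continuous on $\bar{\mathcal O}$ at positive times. There is an invariant random set $A(\omega)$, compact in $C(\bar{\mathcal O})$, which for every $\omega$ pullback attracts all of $L^1(\mathcal O)$ in the supremum norm.
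2. [13, Section 3]. A bounded very weak subsolution of (2.1) lies below a bounded very weak supersolution if their initial and boundary data are so ordered.

As usual for order-preserving systems [1], $A$ has a greatest element. Indeed, let $\bar X(\omega):=\sup A(\omega)$ pointwise. Then $\varphi(t,\theta_{-t}\omega)\bar X(\theta_{-t}\omega)\ge\bar X(\omega)$, and the left side has a limit point in $A(\omega)$. Hence $\bar X(\omega)\in A(\omega)$. Invariance and attraction give

$$\varphi(t,\omega)\bar X(\omega)=\bar X(\theta_t\omega),\qquad\varphi(t,\theta_{-t}\omega)x\le\bar X(\omega)+o(1),\tag{2.2}$$

where $o(1)\to0$ as $t\to\infty$, uniformly in $x\in L^1(\mathcal O)$. Since (1.1) is odd, $A=\{0\}$ if and only if $\bar X=0$. By ergodicity this event has probability $0$ or $1$.

### 2.2. The criterion

**Theorem 2.1.** *Let $m>1$, $d,N\ge1$ and $H\in(0,1)$.*

*(i) If $\mathbb E\tau=\infty$ and $f$ has no zero in $\bar{\mathcal O}$, then $A=\{0\}$ almost surely.*

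*(ii) If $\mathbb E\tau<\infty$, then almost surely $\bar X>0$ everywhere in $\mathcal O$. For each $x\in L^1(\mathcal O)$ with $x\ge0$ and $x\neq0$,*

$$\|\varphi(t,\theta_{-t}\omega)x-\bar X(\omega)\|_\infty\to0\quad\text{in probability as }t\to\infty .$$

*If $x$ is continuous and strictly positive in $\mathcal O$, the convergence is almost sure.*

**Corollary 2.2.** *In (ii) and (iii), assume that $f$ has no zero in $\bar{\mathcal O}$.*

*(i) Let $N=1$. For every $H$, the attractor is nontrivial if $f$ changes sign, and trivial if $f$ has no zero in $\bar{\mathcal O}$.*

*(ii) Let $H=1/2$, $N\ge2$ and $\mathcal K=\{S<0\}$. Then $A=\{0\}$ if and only if $\mathcal K\ne\emptyset$ and the first Dirichlet eigenvalue of $\mathcal K\cap\mathbb S^{N-1}$ satisfies $\lambda_1\le2N$. For $N=2$ this means that $f(\xi)\cdot f(\xi')\ge0$ for all $\xi,\xi'$.*

*(iii) If the convex cone generated by $f(\bar{\mathcal O})$ is $[0,\infty)^N$, then $A=\{0\}$ if and only if $H\ge1-1/N$.*

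The assumption on zeros in Theorem 2.1(i) cannot be omitted.

**Proposition 2.3.** *Let $\mathcal O=(-1,1)$, $N=1$ and $H=1/2$. There is a smooth $f\ge0$ for which $\mathbb E\tau=\infty$ and, almost surely, $\bar X>0$ in $\mathcal O$.*

The only coefficients not decided by Theorem 2.1 are those with a zero and with $\mathbb E\tau=\infty$. By Lemma 4.3 below, this forces $0$ to be a boundary point of $f(\bar{\mathcal O})$. We do not classify these coefficients, and we do not determine the dimension of a nontrivial attractor.

## 3. Barriers for continuous signals

In this section $z$ is any continuous path and $X\ge0$ is a bounded solution. Put $Z_r=1+|z_r-z_{t_0}|$. Then

$$\mathcal L_rv=e^{(m-1)V_r}\big(\Delta v+O(Z_r)\cdot\nabla v+O(Z_r^2)\,v\big).\tag{3.1}$$

All constants depend on $f$ only through a bound for $\|f\|_{C^2}$.

Our barriers $U$ are continuous, and $\partial_rU$ and $D^2(U^m)$ are integrable where $U>0$. The subsolutions are supported in balls and extended by zero, which adds only a nonnegative measure to $\Delta U^m$. It therefore suffices to check the differential inequalities pointwise. For the same reason, the lower bounds below also hold for nonnegative solutions on a domain larger than $\mathcal O$.

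### 3.1. Upper bounds

The first bound is a variant of the universal bound in [12].

**Lemma 3.1.** *There are $\varepsilon_0\in(0,1]$ and $C$ with the following properties.*

*(i) If the oscillation of $z$ on $[s,t]$ is at most $\varepsilon_0$, then $X_t\le C(t-s)^{-\gamma}\mathfrak d^{1/m}$.*

*(ii) If $X_s\le M$ and*

$$CM^{m-1}\int_s^te^{(m-1)S(z_r-z_s)}(1+|z_r-z_s|)^2\,dr\le1,$$

*then $X_t\le2Me^{S(z_t-z_s)}$.*

*Proof.* Take $t_0=s$.

(i) Let $-\Delta\zeta=1$ with $\zeta=0$ on $\partial\mathcal O$. For small $\varepsilon_0$ we have $\mathcal L_r(\zeta+\eta)\le-1/2$ for all $\eta\in(0,1]$. Hence $C(r-s+\sigma)^{-\gamma}(\zeta+\eta)^{1/m}$ is a supersolution, with $C$ independent of $\sigma$ and $\eta$. It dominates $X_s$ for small $\sigma>0$. Let $\sigma\to0$, then $\eta\to0$, and use $\zeta\le C\mathfrak d$.

(ii) By (3.1), the function $M+C(2M)^m\int_s^re^{(m-1)S(z_q-z_s)}Z_q^2\,dq$ is a supersolution as long as it stays below $2M$. ∎

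### 3.2. Lower bounds

The next lemma is a perturbed form of the positivity result of Aronson and Peletier [2].

**Lemma 3.2.** *For $\delta>0$ there are $L_0,c>0$ with the following property. Suppose that $X_t\ge\delta$ on a ball $B_\delta(\xi_0)\subseteq\mathcal O$, that $L\ge L_0$, and that $|z_r-z_t|\le1$ on $[t,t+L]$. Then $X_{t+L}\ge cL^{-\gamma}\mathfrak d^{1/m}$.*

*Proof.* Take $t_0=t$. Fix $R\le\delta$ so small that $\mathcal O_R=\{\mathfrak d\ge R\}$ is connected, and each $\xi\in\mathcal O$ has a point $\xi'\in\mathcal O_R$ with $R-|\xi-\xi'|=\min(R,\mathfrak d(\xi))$.

Suppose that $Y\ge\delta'$ on $B_{R/4}(\xi')$ at some time, where $\xi'\in\mathcal O_R$. On $B_R(\xi')$ set

$$G=(R^2-|\xi-\xi'|^2+\sigma_r)_+,\qquad F=G^{\gamma+1}-(\sigma_r)_+^{\gamma+1},\qquad U=y_rF^{1/m}.$$

Here $\sigma_r\le1$ will increase from the initial value $-15R^2/16$. Where $G>0$ we have $|\xi-\xi'|^2\ge R^2/16-G$. Thus (3.1) gives constants $c_0,C_0$ with

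$$\mathcal L_rF\ge G^{\gamma-1}(2c_0-C_0G).$$

Moreover, $G\,\partial_\sigma F\le(\gamma+1)F$ and $F^{1/m}\le G^\gamma$. With $\gamma\dot\sigma=c_0y^{m-1}$ and $\dot y=-\Lambda y^m$ we obtain

$$\partial_rU\le y^m\big(c_0G^{\gamma-1}-\Lambda F^{1/m}\big).$$

Put $\sigma_*=\min(1,c_0/(2C_0))$ and suppose $\sigma_r\le\sigma_*$. Where $G\le2\sigma_*$, the last two displays give $\partial_rU\le\mathcal L_r(U^m)$. Elsewhere $F$ is bounded below, so the same holds if $\Lambda$ is large.

Choose the initial value of $y$ so small that $U\le\delta'$ initially. Since $\int^\infty y^{m-1}dr=\infty$, the function $\sigma$ reaches $\sigma_*$ after a finite time that does not depend on $\xi'$ or $z$. At that time $Y^m\ge c(\delta')(R^2-|\xi-\xi'|^2)$.

Every point of $\mathcal O_R$ is joined to $\xi_0$ by a chain in $\mathcal O_R$ with a fixed number of steps of length at most $R/2$. Iterating along these chains proves the claim for one value $L=L_0$. For $L>L_0$, apply this case to $(L/L_0)^\gamma X_{t+rL/L_0}$, which solves (1.1) with a time-changed signal. ∎

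**Definition 3.3.** Fix $\xi_0\in\mathcal O$ and put $w=f(\xi_0)\cdot z$. A time $t$ is a *$(K,L)$-peak over $[s,t]$* if

$$w_r-w_t\le K-\log^2(1+t-r),\qquad|z_r-z_t|\le K(1+t-r)^2\qquad(s\le r\le t),$$

and $|z_r-z_t|\le1$ for $t\le r\le t+L$.

**Lemma 3.4.** *Let $\xi_0\in\mathcal O$, and suppose $X_s\ge\delta>0$ on $B_\delta(\xi_0)\subseteq\mathcal O$.*

*(i) $X_t(\xi_0)>0$ for all $t>s$.*

*(ii) Given $K$, there are $L\in\mathbb N$ and $c>0$, both independent of $\delta$, and a number $T_\delta$, with the following property. If $t\ge s+T_\delta$ is a $(K,L)$-peak over $[s,t]$, then $X_{t+L}\ge c\,\mathfrak d^{1/m}$.*

*Proof.* Take $t_0=t$. We use a Barenblatt-type function

$$U=b\rho_r^{-k}\Theta^\gamma,\qquad\Theta=(1-|y|^2)_+,\qquad y=(\xi-\xi_0)/\rho_r .$$

Assume that

$$\rho_rZ_r\le1,\qquad\rho_r\le\mathfrak d(\xi_0)\qquad(s\le r\le t).\tag{3.2}$$

Then $|V_r-(w_r-w_t)|\le C$ on the support of $U$. By (3.1) we can fix $c_1>0$ small and $k$ large so that

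$$\mathcal L_r\Theta^{\gamma+1}\ge c_1e^{(m-1)(w_r-w_t)}\rho_r^{-2}\,\Theta^{\gamma-1}(2\gamma|y|^2-k\Theta).$$

Also $\partial_rU=b\rho^{-k-1}\dot\rho\,\Theta^{\gamma-1}(2\gamma|y|^2-k\Theta)$. Hence $U$ is a subsolution if, with $\alpha=2+k(m-1)$,

$$\rho_r^\alpha=\rho_s^\alpha+\alpha c_1b^{m-1}\int_s^re^{(m-1)(w_q-w_t)}\,dq .\tag{3.3}$$

Choosing first $\rho_s$ and then $b$ small gives (3.2) and $e^{V_s}U_s\le X_s$. This proves (i).

For (ii), let $2\varepsilon=\min\big((K+1)^{-1},\mathfrak d(\xi_0)\big)$ and $\rho_s=\varepsilon(1+t-s)^{-2}$. At a peak, the integral in (3.3) is at most $C_K(1+t-r)^{-2\alpha}$. We can therefore fix $b>0$, independently of $\delta,s,t$, so that $\rho_r\le2\varepsilon(1+t-r)^{-2}$. This gives (3.2).

If $t-s$ is large in terms of $\delta$, then $\rho_s\le\delta$ and

$$e^{V_s}U_s\le Ce^{-\log^2(1+t-s)}(1+t-s)^{2k}\le\delta .$$

Thus $X_t\ge U_t$. The contribution of $[t-1,t]$ to (3.3) bounds $\rho_t$ from below. So $X_t\ge\delta_0$ on $B_{\delta_0}(\xi_0)$, with $\delta_0$ independent of $\delta$. Now apply Lemma 3.2. ∎

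## 4. Fractional Brownian motion in cones

### 4.1. Decomposition into scales

Let $W$ be an $\mathbb R^N$-valued white noise on $(0,\infty)\times\mathbb R$, and let $\mathcal H$ be the corresponding $L^2$ space. For a suitably normalized $0\le\chi\in C_c^\infty(0,1)$, the process

$$z_t=\iint q_t\,dW,\qquad q_t(a,b)=a^{H-1}\Big[\chi\Big(\frac{t-b}a\Big)-\chi\Big(\frac{-b}a\Big)\Big],$$

is an fBm, because scaling gives $\|q_t-q_s\|^2=|t-s|^{2H}$. We use this realization. For square integrable $h$, put $\hat h_t=\iint q_th\,da\,db$.

Let $\mathcal H_j$ consist of the functions supported in $\{2^{j-1}<a\le2^j\}$, and let $z^j$ be the corresponding part of $z$. The $z^j$, $j\in\mathbb Z$, are independent, and $z^j$ has the law of $2^{jH}z^0(2^{-j}\cdot)$. Up to subtraction of its value at $0$, the process $z^0$ is smooth and stationary. Set

$$\|x\|_k=2^{-kH}\sup_{|r|\le2^{k+1}}|x_r|,\qquad\kappa=\tfrac14\min(H,1-H),\qquad M_{jk}=2^{2\kappa|j-k|}\|z^j\|_k .$$

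For $j\ge k$, bounding the derivative gives $\mathbb E\|z^j\|_k\le C2^{-(1-H)(j-k)}$. For $j<k$, the usual bound for Gaussian maxima gives $\mathbb E\|z^j\|_k\le C2^{-H(k-j)}\sqrt{k-j}$. Hence the $M_{jk}$ have uniformly Gaussian tails. Since $\hat h_r=\mathbb E[z^j_rW(h)]$ for $h\in\mathcal H_j$, it follows that

$$\|\theta_s\hat h\|_k\le C2^{-2\kappa|j-k|}\|h\|\qquad(h\in\mathcal H_j,\ s\in\mathbb R).\tag{4.1}$$

We also need explicit shifts. For $2^k\le x\le y$, let

$$\psi_{k,[x,y]}=c\,2^{-k}\mathbf 1\{2^{k-1}<a\le2^k,\ x-2^k<b<y\}.$$

For a suitable constant $c$, the function $\hat\psi_{k,[x,y]}$ takes values in $[0,2^{kH}]$, vanishes on $(-\infty,x-2^k]$ and equals $2^{kH}$ on $[x,y]$. Its Lipschitz constant is at most $C2^{k(H-1)}$, and $\|\psi_{k,[x,y]}\|^2\le C(1+2^{-k}(y-x))$. Put

$$\psi_k=\psi_{k,[2^k,2^{k+1}]},\qquad h_J=\sum_{k\in\mathbb Z}2^{-\kappa|k-J|}\psi_k,\qquad\beta_J=\hat h_J .$$

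Then $\beta_J=0$ on $(-\infty,0]$, and $\beta_J\ge2^{kH-\kappa|k-J|}$ on $[2^k,2^{k+1}]$.

### 4.2. Conditioning on survival

For a compact set $\Gamma\subseteq\mathbb R^N$ and a bounded interval $I\subseteq[0,\infty)$, define

$$S_\Gamma(x)=\max_{v\in\Gamma}v\cdot x,\qquad E_I=\{S_\Gamma(z_r)\le1\ \ \forall r\in I\},\qquad p_\Gamma(t)=\mathbb P(E_{[0,t]}).$$

In this subsection we assume that there is $u\in\mathbb R^N$ with

$$v\cdot u\ge1\quad\text{for all }v\in\Gamma .\tag{4.2}$$

Thus $S_\Gamma(x-\lambda u)\le S_\Gamma(x)-\lambda$ for $\lambda\ge0$. Constants depend only on $H$, $N$ and bounds for $|u|$ and $\max_\Gamma|v|$. In particular they do not depend on $I$.

We use Hargé's inequality [14]. If $\mathbf g$ is a centered Gaussian vector, $B$ is a convex set of positive probability and $F\ge0$ is convex, then

$$\mathbb E\big[F(\mathbf g-\mathbb E[\mathbf g\mid\mathbf g\in B])\,\big|\,\mathbf g\in B\big]\le\mathbb EF(\mathbf g).\tag{4.3}$$

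By Fatou's lemma this extends to events defined by countably many linear inequalities, such as $E_I$. By monotone convergence it extends to functions $F$ built from the seminorms above.

Define $\mu\in\mathcal H$ by $\langle\mu,h\rangle=\mathbb E[W(h)\mid E_I]$, and let $\mu_j$ be its component in $\mathcal H_j$. The Cameron–Martin formula and (4.3) with $F=\exp$ give

$$\mathbb P(z+\hat h\in E_I)=\mathbb E\big[\mathbf 1_{E_I}e^{W(h)-\|h\|^2/2}\big]\le e^{\langle\mu,h\rangle}\,\mathbb P(E_I).\tag{4.4}$$

**Lemma 4.1.** *We have $\sup_j\|\mu_j\|\le C$. Moreover, $\mathbb E[e^{\lambda M_{jk}}\mid E_I]\le C_\lambda$ for all $j,k$ and $\lambda>0$. The latter bound remains true if $z^j$ is replaced by $\theta_sz^j$ in $M_{jk}$, uniformly in $s$.*

*Proof.* Fix $j_0$ and a small $\eta>0$. Put

$$\nu_j=e^{-\eta|j-j_0|},\qquad Q=\sum_j\nu_j\|\mu_j\|^2<\infty .$$

The idea is to remove the conditional mean near scale $j_0$ and to repair the constraint by a shift along $-u$.

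By (4.3), $\mathbb E[\|z-\hat\mu\|_k\mid E_I]\le C$. So, with conditional probability at least $1/2$,

$$\|z-\hat\mu\|_k\le C(1+|k-j_0|)^2\quad\text{for all }k.\tag{4.5}$$

For $r\in I\cap[2^k,2^{k+1}]$, write

$$z_r-\sum_j\nu_j\hat\mu_j(r)=(1-\nu_k)z_r+\nu_k(z_r-\hat\mu_r)+\sum_j(\nu_k-\nu_j)\hat\mu_j(r).$$

The function $S_\Gamma$ is sublinear. If $E_I$ and (4.5) hold, its value at this vector is therefore at most $1+2^{kH}c_k$, where by (4.1) we may take

$$c_k=C\nu_k(1+|k-j_0|)^2+C\sum_j|\nu_k-\nu_j|\,2^{-2\kappa|j-k|}\|\mu_j\|.$$

Thus $z+\hat h\in E_I$ for the deterministic element

$$h=-\sum_j\nu_j\mu_j-\sum_kc_k\psi_ku\in\mathcal H .$$

Now (4.4) gives $e^{\langle\mu,h\rangle}\ge1/2$, so that

$$Q\le\log2+C\sum_kc_k\|\mu_k\|.$$

We have $|\nu_k-\nu_j|\le2\sinh(\eta|j-k|/2)\sqrt{\nu_j\nu_k}$. The inequalities of Cauchy–Schwarz and Young therefore yield

$$Q\le\log2+C_\eta\sqrt Q+C\eta Q .$$

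Fixing $\eta$ small gives $\|\mu_{j_0}\|^2\le Q\le C$.

For the remaining claims, write $z^j=\hat\mu_j+(z^j-\hat\mu_j)$. Apply (4.1) to the first term and (4.3) to the second. ∎

Summing over $j$, and using (4.3) once more, we get

$$\mathbb E[\|z\|_k\mid E_I]\le C,\qquad|\langle\mu,h_Ju\rangle|\le C,\qquad\mathbb E[|W(h_Ju)|\mid E_I]\le C.\tag{4.6}$$

**Proposition 4.2.** *Assume (4.2) and write $p=p_\Gamma$. For $s,t\ge1$ and integers $J\ge0$,*

$$p(2^Jt)\le Cp(2^J)\,p(t/C),\tag{4.7}$$

$$\mathbb P\big(\theta_{-s}z\in E_{[0,s]},\ z\in E_{[0,t]}\big)\le Cp(s/4)\,p(t).\tag{4.8}$$

*Proof.* For $J\in\mathbb Z$, write $z=z^{<J}+z^{\ge J}$ and set

$$\Xi^+=\sum_{k<J}2^{\kappa(J-k)}\|z^{\ge J}\|_k,\qquad\Xi^-=\sum_{k\ge J}2^{\kappa(k-J)}\|z^{<J}\|_k .$$

Then $|z^{\ge J}|\le\Xi^+\beta_J$ on $[0,2^J]$, and $|z^{<J}|\le\Xi^-\beta_J$ on $[2^J,\infty)$. Both $\Xi^\pm$ are bounded by sums of the $M_{jk}$ with bounded total weight. By Jensen's inequality and Lemma 4.1, each of their exponential moments is bounded uniformly in $J$. This holds both under $\mathbb P$ and conditionally on any $E_I$, and also after a time shift.

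Let $E_I^\lambda$ be the set of paths $x$ with $S_\Gamma(x_r)\le1+\lambda\beta_J(r)$ on $I$. By (4.4) with $h=-\lambda h_Ju$ and (4.6),

$$\mathbb P(z\in E_I^\lambda)\le e^{C\lambda}\,\mathbb P(E_I).$$

The two parts of $z$ are independent, and $\mathbb P(\Xi^\pm\le C)\ge1/2$. Adding back the missing part gives

$$\begin{aligned}\mathbb P\big(z^{<J}\in E^\lambda_{[0,2^J]}\big)&\le Ce^{C\lambda}p(2^J),\\ \mathbb P\big(z^{\ge J}\in E^\lambda_{[2^J,2^Jt]}\big)&\le Ce^{C\lambda}\,\mathbb P(E_{[2^J,2^Jt]}).\end{aligned}\tag{4.9}$$

Conditionally on $E_{[0,2^Jt]}$, we have $\Xi^++\Xi^-\le C$ with probability at least $1/2$. In that case both events in (4.9) occur for a fixed $\lambda$. They are independent, so for $J\ge0$ self-similarity gives

$$p(2^Jt)\le Cp(2^J)\,\mathbb P(E_{[2^J,2^Jt]})\le Cp(2^J)\,\mathbb P(E_{[1,t]}).$$

By (4.6), conditionally on $E_{[1,t]}$ we have $\sup_{[0,1]}|z|\le C$ with probability at least $1/2$. Self-similarity then gives $\mathbb P(E_{[1,t]})\le2p(t/C)$. This proves (4.7).

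For (4.8), choose $J\in\mathbb Z$ with $2^{J+1}\le s<2^{J+2}$. The restriction of $\theta_{-s}z^{<J}$ to $[0,2^J]$ uses only the white noise in $\{a\le2^{J-1},\ b\le-2^J\}$. It is therefore independent of the pair $(z^{\ge J},z|_{[0,\infty)})$. Condition on this pair and use the first line of (4.9). With $\tilde\Xi^+$ denoting $\Xi^+$ evaluated at $\theta_{-s}z^{\ge J}$, the probability in (4.8) is at most

$$Cp(2^J)\,\mathbb E\big[\mathbf 1_{E_{[0,t]}}e^{C\tilde\Xi^+}\big]\le Cp(s/4)\,p(t).\qquad∎$$

### 4.3. Improving the tail of the exit time

Let $\Gamma_0=\{f(\xi)/|f(\xi)|:\xi\in\mathcal O,\ f(\xi)\ne0\}$, and let $\Gamma$ be its closure.

**Lemma 4.3.** *Suppose that $\mathbb E\tau<\infty$ or that $0\in\operatorname{conv}\Gamma$. Then there are $\varepsilon_1>0$ and finitely many points $\xi_i\in\mathcal O$ with $f(\xi_i)\neq0$ such that*

$$\mathbb P(\tau\ge t)\le\mathbb P\Big(\max_i\max_{0\le r\le t}f(\xi_i)\cdot z_r\le1\Big)\le Ct^{-1-\varepsilon_1}.$$

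*Proof.* By self-similarity it suffices to find a finite $\Gamma'\subseteq\Gamma_0$ with $p_{\Gamma'}(t)\le Ct^{-1-\varepsilon_1}$.

Suppose first that $0\notin\operatorname{conv}\Gamma$. Then (4.2) holds for all subsets of $\Gamma$ with the same $u$, so (4.7) holds for them with the same $C$. Since $S\le\|f\|_\infty(S_\Gamma)_+$, the assumption $\mathbb E\tau<\infty$ implies $tp_\Gamma(t)\to0$. Choose a power of two $t_*\ge2$ with $Cp_\Gamma(t_*/C)<1/t_*$. Letting finite sets increase to a dense subset of $\Gamma_0$, we find $\Gamma'$ and $\varepsilon_1$ with $Cp_{\Gamma'}(t_*/C)\le t_*^{-1-\varepsilon_1}$. Iterating (4.7) gives $p_{\Gamma'}(t_*^n)\le t_*^{-n(1+\varepsilon_1)}$.

Now suppose that $\sum_i\alpha_iv_i=0$ with $v_i\in\Gamma$ and $\alpha_i>0$. Let $\Gamma'$ contain a point of $\Gamma_0$ within distance $\varepsilon$ of each $v_i$. Write $x=(x^1,x')$ in orthonormal coordinates with $x^1=v_1\cdot x$. For small $\varepsilon$, the inequality $S_{\Gamma'}(x)\le1$ implies $|x^1|\le C(1+\varepsilon|x'|)$, with $C$ independent of $\varepsilon$.

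Given $z'$ and the white noise in $\{b\le2^{k-1}\}$, the variable $v_1\cdot z_{2^k}$ is Gaussian with variance $c2^{2kH}$. With $g_k=2^{-kH}z'_{2^k}$, successive conditioning gives

$$p_{\Gamma'}(2^n)\le\mathbb E\prod_{k=1}^nC(2^{-kH}+\varepsilon|g_k|)\le C_\varepsilon(C\varepsilon)^n\,\mathbb Ee^{\sum_{k\le n}|g_k|}.$$

The covariances of the $g_k$ decay exponentially. Hence every signed sum of their coordinates has variance at most $Cn$, and the last expectation is at most $C^n$. For small $\varepsilon$ we obtain $p_{\Gamma'}(2^n)\le C_\varepsilon4^{-n}$. ∎

### 4.4. Large rises contain peaks

**Proposition 4.4.** *Let $f(\xi_0)\ne0$ and $w=f(\xi_0)\cdot z$. There is $K$, depending only on $H$, $N$ and $|f(\xi_0)|$, with the following property. For all $L\in\mathbb N$ and $\varepsilon>0$ there is $\eta>0$ such that, for large $T$,*

$$\mathbb P\Big(\max_{[0,T]}w\ge T^\varepsilon,\ \text{and no integer }t\in[T^\eta,2T]\text{ is a }(K,L)\text{-peak over }[-1,t]\Big)\le T^{-2}.$$

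*Proof.* Let $\mathcal G_s$ be generated by the white noise in $\{b\le s\}$. For $r\ge0$ write

$$z_{s+r}-z_s=P^s_r+R^s_r,$$

where $P^s$ is the $\mathcal G_s$-measurable part and $R^s$ is independent of $\mathcal G_s$. Put $n=\lfloor\eta\log_2T\rfloor$, with $\eta<1/4$ to be chosen.

*Step 1: a scale on which the past has little influence.* Set

$$D^s(\ell)=\ell^{1-H}\sup_{r\in[0,2\ell],\,r\ne\ell}\frac{|P^s_r-P^s_\ell|}{|r-\ell|}.$$

The part $P^{s,j}$ of $P^s$ coming from $\mathcal H_j$ is smooth, and it is constant for $r\ge2^j$. The variables $\zeta_j=2^{j(1-H)}\sup_{r\ge0}|\dot P^{s,j}_r|$ are i.i.d. with Gaussian tails, and

$$D^s(2^k)\le\sum_j2^{(k-j)(1-H)}\min(1,2^{j+1-k})\,\zeta_j\le2\sum_j2^{-4\kappa|j-k|}\zeta_j .$$

After summing over $n<k\le2n$, the coefficients of the $\zeta_j$ are bounded and have sum at most $Cn$. Hence $\mathbb E\exp\sum_{n<k\le2n}D^s(2^k)\le e^{Cn}$.

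Let $\ell(s)$ minimize $D^s$ over $\{2^k:n<k\le2n\}$. It is $\mathcal G_s$-measurable and lies in $[T^\eta,T^{2\eta}]$. For a large constant $D_0=D_0(\eta)$,

$$\mathbb P\big(D^s(\ell(s))>D_0\big)\le T^{-4}.\tag{4.10}$$

*Step 2: one attempt to produce a peak.* For $\ell=2^k$ let

$$h=\frac{f(\xi_0)}{|f(\xi_0)|^2}\sum_{i=0}^k\lambda_i\psi_{i,[\ell,\ell+L]},\qquad\lambda_i=C_1\big(1+D_02^{-(k-i)(1-H)}\big).$$

Then $h$ is supported in $\{b>0\}$ and $\|h\|^2\le Ck+C(D_0,L)$. Let $B$ be the symmetric convex set of paths $y$ with

$$|y_r-y_\ell|\le\tfrac12+(\ell-r)_+^H\qquad(0\le r\le\ell+L).$$

We apply in turn the Cameron–Martin bound for symmetric sets, Anderson's inequality, and the Gaussian correlation inequality [17] over dyadic ranges of $\ell-r$. The last of these states that symmetric convex events are nonnegatively correlated. We obtain

$$\begin{aligned}\mathbb P(R^s-\hat h\in B)&\ge e^{-\|h\|^2/2}\,\mathbb P(z\in B)\\&\ge e^{-\|h\|^2/2}\,\mathbb P\Big(\sup_{[-1,L]}|z|\le\tfrac12\Big)\,\mathbb P\Big(\sup_{[1,2]}|z|\le1\Big)^k\ge c(D_0,L)\,\ell^{-C_2}.\end{aligned}\tag{4.11}$$

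Suppose that $R^s-\hat h\in B$ and $D^s(\ell)\le D_0$, and put $t=s+\ell$. If $x\le\ell$ lies in $[2^i,2^{i+1})$ with $i\ge0$, then

$$w_{t-x}-w_t\le-\lambda_i2^{iH}+|f(\xi_0)|\big(\tfrac12+x^H+D_0\ell^{H-1}x\big)\le-x^H,$$

provided $C_1$ is large in terms of $|f(\xi_0)|$. In particular, $C_1$ and $C_2$ do not depend on $\eta$, $D_0$ or $L$.

The function $\hat h$ is constant on $[\ell,\ell+L]$. Its Lipschitz constant is at most $C(1+D_0(k+1)\ell^{H-1})$. So for large $T$,

$$\begin{aligned}&w_r-w_t\le C-(t-r)^H,\quad|z_r-z_t|\le C(1+t-r)&&(s\le r\le t),\\&|z_r-z_t|\le\tfrac12+D_0L\ell^{H-1}\le1&&(t\le r\le t+L),\end{aligned}\tag{4.12}$$

where $C$ depends only on $H$, $N$ and $|f(\xi_0)|$.

*Step 3: many attempts.* Call an integer $s\ge0$ a record if $w_s=\max(w_0,w_1,\dots,w_s)$. Let $s_1=0$, and let $s_{i+1}$ be the first record at or after $s_i+2^{2n+1}$. These are stopping times.

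At each finite $s_i$ make the attempt of Step 2 with $\ell=\ell(s_i)$, and call it successful if $R^{s_i}-\hat h\in B$. Its outcome is known by time $s_{i+1}$. By (4.11), it succeeds with conditional probability at least $cT^{-2\eta C_2}$. Choose $\eta$ with $(3+2C_2)\eta<\varepsilon$. The probability that the first $\lfloor T^{\varepsilon-3\eta}\rfloor$ attempts take place and all fail is then at most $T^{-3}$.

Outside a further event of probability $O(T^{-3})$, we have $D^s(\ell(s))\le D_0$ for all integers $s\in[0,T]$, by (4.10), and $z$ oscillates by at most $\log T$ on each unit interval in $[-1,T]$. If also $\max_{[0,T]}w\ge T^\varepsilon$, there are at least $cT^\varepsilon/\log T$ records in $[0,T]$. Thus at least $T^{\varepsilon-3\eta}$ attempts start in $[0,T]$, and one of them succeeds.

Let $s$ be its starting time and $t=s+\ell(s)\in[T^\eta,2T]$. Then (4.12) holds. Since $s$ is a record, for $r\in[-1,s]$ we also have

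$$w_r-w_t\le C\log T-T^{\eta H}\le-\log^2(2T+2),$$

$$|z_r-z_t|\le(2+s-r)\log T+C(1+t-s)\le C(1+t-r)^2 .$$

Hence $t$ is a $(K,L)$-peak over $[-1,t]$. ∎

## 5. The random attractor

### 5.1. Triviality

*Proof of Theorem 2.1(i).* By Lemma 4.3, $0$ is not in the convex hull of the directions $f/|f|$. Hence (4.2) holds for $\Gamma=f(\bar{\mathcal O})$. Write $p(t)=p_\Gamma(t)=\mathbb P(\tau\ge t)$, so that $\sum_np(n)=\infty$.

Let $B_n$ be the set of paths in $E_{[0,n]}$ that satisfy

$$\sup_{[-t_1,0]}|z|\le\varepsilon_0/2,\qquad|z_r|\le K(1+r)\quad(r\ge0).$$

By (4.6), we can fix $t_1$ small and $K$ large so that, for all $n$,

$$\mathbb P\big(z\in B_n,\ |W(h_0u)|\le K\big)\ge p(n)/2 .$$

For $\lambda>0$, put $D_n=\{z+\lambda\beta_0u\in B_n\}$. The Cameron–Martin formula gives $\mathbb P(D_n)\ge c_\lambda p(n)$. On $D_n$ we have

$$S(z_r)\le1-\lambda\beta_0(r),\qquad|z_r|\le K(1+r)+\lambda|u|\beta_0(r)\qquad(0\le r\le n).$$

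In particular $D_n\subseteq E_{[0,n]}$.

Since $\beta_0$ vanishes at negative times, Lemma 3.1(i) gives $\bar X(\omega)\le M$ on $D_n$, with $M$ independent of $n$ and $\lambda$. The integral in Lemma 3.1(ii) over $[0,n]$ is at most

$$C\int_0^\infty(1+r)^2e^{-(m-1)\lambda\beta_0(r)/2}\,dr .$$

This tends to $0$ as $\lambda\to\infty$, because $\beta_0>0$ on $(0,\infty)$ and $\beta_0(r)\ge cr^{H-\kappa}$ for $r\ge1$. Fix $\lambda$ large. Then

$$\bar X(\theta_n\omega)\le2Me^{1-\lambda\beta_0(n)}\qquad(\omega\in D_n).\tag{5.1}$$

The events $F_n=\{\theta_{-n}\omega\in D_n\}$ satisfy $\mathbb P(F_n)\ge cp(n)$. By (4.8),

$$\mathbb P(F_n\cap F_{n'})\le Cp(n)\,p\big((n'-n)/4\big)\qquad(n<n').$$

Therefore $\sum_n\mathbb P(F_n)=\infty$ and, for large $k$,

$$\sum_{n,n'\le k}\mathbb P(F_n\cap F_{n'})\le C\Big(\sum_{n\le k}\mathbb P(F_n)\Big)^2 .$$

By the Kochen–Stone lemma, infinitely many $F_n$ occur with positive probability. On that event (5.1) forces $\bar X(\omega)=0$. The zero–one law of Section 2.1 completes the proof. ∎

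### 5.2. Positivity and convergence

*Proof of Theorem 2.1(ii).* *Step 1: positivity.* Take the points $\xi_i$ of Lemma 4.3. For each of them take $K$ from Proposition 4.4, and then $L$ and $c$ from Lemma 3.4(ii). Let $g=c\,\mathfrak d^{1/m}$, with the smallest of these constants $c$.

For small $\varepsilon>0$, self-similarity gives $\varepsilon_2>0$ with

$$\mathbb P\Big(\max_i\max_{[0,T]}f(\xi_i)\cdot z<T^\varepsilon\Big)\le CT^{-(1-\varepsilon/H)(1+\varepsilon_1)}\le CT^{-1-\varepsilon_2}.$$

Apply this bound and Proposition 4.4 to $\theta_{-n}z$ with $T=n/6$. The exceptional probabilities are summable in $n$. By the Borel–Cantelli lemma and Lemma 3.4(ii), the following holds almost surely.

> **(R)** For each $\delta>0$ and all large $n$, there is an integer $n'\in[n/2,n)$ with this property: every nonnegative solution that is at least $\delta$ on all the balls $B_\delta(\xi_i)$ at some time in $[-n-1,-n]$ satisfies $X_{-n'}\ge g$.

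Put $v_n(\omega)=\varphi(n,\theta_{-n}\omega)g$. By (R), for each $n\ge n_0(\omega)$ there is $n'<n$ with $v_n\ge v_{n'}$. Iterating gives

$$v_n\ge\min_{0\le k<n_0}v_k\qquad\text{for all }n.\tag{5.2}$$

The right side is continuous, and it is positive in $\mathcal O$ by Lemma 3.4(i). By (2.2), $\bar X>0$ in $\mathcal O$.

*Step 2: $v_n\to\bar X$ almost surely.* We use the principle that ordered random variables with equal means coincide, as in [7, 11]. Define

$$I=\arctan\liminf_n\int_{\mathcal O}v_n\,d\xi,\qquad\bar I=\arctan\int_{\mathcal O}\bar X\,d\xi .$$

By (2.2), $I\le\bar I$. It suffices to prove $\mathbb EI\ge\mathbb E\bar I$. Indeed, $(v_n)$ is relatively compact in $C(\bar{\mathcal O})$, and each limit point then lies below $\bar X$ and has the same integral.

Let $\mathcal C$ be the countable set of polygonal paths with finitely many rational vertices that vanish on $(-\infty,0]$ and are eventually constant. These are Cameron–Martin directions for fBm: the Fourier transform of the derivative is $O((1+|\lambda|)^{-1})$, so it is square integrable against $|\lambda|^{2H-1}d\lambda$. We can therefore fix one path $\omega$ with two properties.

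- For every $\phi\in\mathcal C$, the Birkhoff averages of $I$ and $\bar I$ along $\theta_k(\omega+\phi)$ converge to $\mathbb EI$ and $\mathbb E\bar I$.
- For some $\delta>0$ and all $n$, we have $v_n(\omega)\ge\delta$ on $B_\delta(\xi_1)$.

Choose $u_1\in\mathbb Q^N$ with $f(\xi_1)\cdot u_1\ge1$. Given $t,L\in\mathbb N$, choose $\omega'\in\omega+\mathcal C$ with oscillation at most $\varepsilon_0$ on $[0,t+L]$, and put

$$\omega''_r=\omega'_r+\min(r_+,t)\,u_1 .$$

Then $\omega''\in\omega+\mathcal C$. For $\omega''$, the time $t$ is a $(K',L)$-peak at $\xi_1$ over $[0,t]$, with $K'$ independent of $t$ and $L$. Take $L$ from Lemma 3.4(ii) for this $K'$, and then take $t$ large. Lemmas 3.4(ii) and 3.1(i) give, for all $n$,

$$\varphi(t+L,\omega'')v_n(\omega)\ge c\,\mathfrak d^{1/m}\ge C(t+L)^{-\gamma}\mathfrak d^{1/m}\ge\bar X(\theta_{t+L}\omega').$$

The paths $\omega''$ and $\omega$ agree before time $0$. The paths $\omega''$ and $\omega'$ have the same increments after time $t$. Order preservation thus gives $v_{n+k}(\theta_k\omega'')\ge\bar X(\theta_k\omega')$ for $k\ge t+L$. Hence $I(\theta_k\omega'')\ge\bar I(\theta_k\omega')$, and averaging over $k$ yields $\mathbb EI\ge\mathbb E\bar I$.

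*Step 3: other initial data.* Let $x$ be continuous and strictly positive. By (R), $\varphi(t,\theta_{-t}\omega)x\ge v_{n'}(\omega)$ for large $t$, with $n'\to\infty$ as $t\to\infty$. Step 2 and (2.2) give almost sure convergence.

Now let $x\ge0$, $x\ne0$, and $X_t=\varphi(t,\omega)x$. The open sets $\{X_t>0\}$ are nonempty for small $t>0$ and increase with $t$, by Lemma 3.4(i). Suppose $f$ vanished on their union. Then $X$ would solve the equation without noise, and by Lemma 3.2 the union would be $\mathcal O$. This would give $f\equiv0$, which contradicts $\mathbb E\tau<\infty$. So $X_s(\xi_0)>0$ for some integer $s\ge1$ and some rational point $\xi_0$ with $f(\xi_0)\ne0$.

For $\varepsilon<H$ we have $\mathbb P(\max_{[0,T]}f(\xi_0)\cdot z\ge T^\varepsilon)\to1$. By Proposition 4.4, almost surely each of the countably many pairs $(s,\xi_0)$ has arbitrarily late integer peaks over $[s,t]$. Lemma 3.4(ii) shows that the events $\{X_n\ge\mathfrak d^{1/m}/k\}$, for $n,k\in\mathbb N$, cover almost all of $\Omega$.

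On such an event, $X_t\ge\varphi(t-n,\theta_n\omega)(\mathfrak d^{1/m}/k)$ for $t\ge n$. By the case already treated and the shift invariance of $\mathbb P$, the distance from this lower bound to $\bar X(\theta_t\omega)$ tends to $0$ in probability. The matching upper bound follows from (2.2). Thus $\|X_t-\bar X(\theta_t\omega)\|_\infty\to0$ in probability, which is equivalent to the claim. ∎

### 5.3. Explicit cases

*Proof of Corollary 2.2.* If $N=1$ and $f$ changes sign, or if $f$ has no zero and $\mathcal K=\{S<0\}$ is empty, then Lemma 4.3 gives $\mathbb E\tau<\infty$. In the remaining cases there is $u$ with $f\cdot u\ge1$, and for small $\varepsilon>0$,

$$0\in\varepsilon u+\mathcal K\subseteq\{S\le1\}\subseteq2u+\mathcal K .$$

For Brownian motion started inside $\mathcal K$, the survival probability is asymptotic to $ct^{-\nu/2}$, where $\nu>0$ solves $\nu(\nu+N-2)=\lambda_1$; see [4]. Thus $\mathbb E\tau=\infty$ exactly when $\lambda_1\le2N$. For $N=2$, the directions of $f$ form an arc of some length $\vartheta$. If $\vartheta<\pi$, then $\mathcal K$ has opening $\pi-\vartheta$, and otherwise $\mathcal K$ is empty. The condition becomes $\vartheta\le\pi/2$. This proves (ii).

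A scalar fBm stays below $1$ on $[0,t]$ with probability $t^{-(1-H)+o(1)}$; see [16]. In case (iii), this gives $\mathbb P(\tau\ge t)=t^{-N(1-H)+o(1)}$. By Lemma 4.3, $\mathbb E\tau<\infty$ exactly when $N(1-H)>1$. Taking $N=1$, and replacing $f$ by $-f$ if necessary, also completes (i). ∎

### 5.4. Coefficients with zeros

*Proof of Proposition 2.3.* Take a smooth $f$ with $f=0$ on $[-1,0]$, $f>0$ on $(0,1]$, and

$$f(\xi)=\exp(-|\log\xi|^{3/2})\quad\text{for small }\xi>0.$$

Then $\tau$ is the passage time of Brownian motion over a level, so $\mathbb E\tau=\infty$.

We construct $g=c\,\mathfrak d^{1/m}$ with the following property for large $T$: outside an event of probability $T^{-2}$, the solution with $X_0=g$ satisfies $X_t\ge g$ at some integer $t\in[1,T]$. The Borel–Cantelli argument leading to (5.2) then gives $\bar X>0$.

*Step 1: moving away from the zero set.* For small $\xi>0$, put $\ell=f(\xi)/f'(\xi)=\frac23\xi|\log\xi|^{-1/2}$. The function

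$$\tilde X_r(y)=(\ell f(\xi))^{-2\gamma}X_{s+r/f(\xi)^2}(\xi+\ell y)$$

solves (1.1) locally, with a standard Brownian motion and coefficient $f(\xi+\ell y)/f(\xi)$. This coefficient equals $1$ at $y=0$ and tends to $e^y$ in $C^2[-2,2]$ as $\xi\to0$. Call $\xi$ *active* at time $s$ if $\tilde X_0\ge\delta$ on $(-\delta,\delta)$.

Apply Lemma 3.4(ii) on $(-2,2)$ at the point $0$, with $K$ from Proposition 4.4. Its lower bound does not depend on $\delta$. We can therefore fix $\delta$ and $\xi_*$ so small that, if $\xi\le\xi_*$ is active at time $s$, then $\xi+\ell$ is active at time $s+\mathcal T/f(\xi)^2$. Here $\mathcal T-L$ is the first integer $t\ge T_\delta$ that is a $(K,L)$-peak over $[0,t]$ for the rescaled Brownian motion. The variable $\mathcal T$ is a stopping time, and Proposition 4.4 with $\varepsilon=1/4$ gives $\mathbb P(\mathcal T>t)\le Ct^{-1/4}$.

Each step at least doubles $f(\xi)$. By the strong Markov property, some point of $(\xi_*,2\xi_*]$ becomes active within time $f(\xi)^{-2}\sum_{i\ge0}4^{-i}\mathcal T_i$, where the $\mathcal T_i$ are i.i.d. copies of $\mathcal T$. The series converges almost surely.

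With fixed positive probability, $z$ then moves by at most $1$ during the next $L_0+1$ time units. In that case Lemma 3.2 gives $X\ge c\,\mathfrak d^{1/m}$ at an integer time. This defines $g$. In summary, from an active point $\xi\le\xi_*$ the bound $X\ge g$ is reached at an integer time within time $Cf(\xi)^{-2}$, with probability at least $c$.

*Step 2: the zero set supplies active points.* On $(-1,0)$ there is no noise, and $y_t|\sin\pi\xi|^{1/m}$ with $\dot y=-\pi^2y^m$ is a subsolution. Define $\rho$ by $f(\rho)^{-2}=T\rho^{1/2}$. If $X_0=g$, then

$$X_t\ge cT^{-\gamma}\rho^{1/m}\ge c(\rho/T)^\gamma\qquad\text{on }(-2\rho,-\rho),\text{ for all }t\le T.$$

Starting from any such time, rescale space by $\rho$, time by $T\rho$, and the solution by $(T/\rho)^\gamma$. The new noise coefficient is $\rho^{1/4}f(\rho y)/f(\rho)$. Its $C^2[-2,2]$ norm is at most $\rho^{1/4-o(1)}$, so Lemma 3.2 applies on $(-2,2)$. With probability at least $c$, it gives $X\ge c(\rho/T)^\gamma$ on $(\rho/2,3\rho/2)$ after time $CT\rho$. At $\xi=\rho$ we have $(\ell f(\rho))^2\le\rho^{3/2}/T$. Hence $\rho$ is then active, if $T$ is large.

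Together with Step 1, each time interval of length $CT\rho^{1/2}$ in $[0,T]$ restores $X\ge g$ with conditional probability at least $c$. There are $c\rho^{-1/2}$ disjoint such intervals. Since $|\log\rho|$ is of order $(\log T)^{2/3}$, we have $\rho^{-1/2}/\log T\to\infty$. The probability that all intervals fail is therefore at most $T^{-2}$ for large $T$. ∎
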